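# Intense automorphisms of $p$-groups: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

## List of symbols

Throughout, $p$ is a prime and, unless stated otherwise, $G$ is a finite $p$-group.

- $[g,h]=ghg^{-1}h^{-1}$, and $G^p=\langle g^p : g\in G\rangle$.
- $\mathrm Z(G)$, $\Phi(G)$, $\mathrm C_G(H)$, $\mathrm N_G(H)$: centre, Frattini subgroup, centralizer, normalizer.
- $(G_i)_{i\ge1}$: the lower central series, with closures taken in pro-$p$-groups.
- $c$: the class of $G$. The elements of $G_i\setminus G_{i+1}$ have *depth* $i$.
- $L_i=G_i/G_{i+1}$, written additively, and $w_i=\log_p|L_i|$.
- $\bar g$: the class of $g\in G_i$ in $L_i$, the index being clear from the context.
- $L_i(H)$: the image of $H\cap G_i$ in $L_i$.

## Introduction

An automorphism $\alpha$ of a group $G$ is called *intense* when $\alpha(H)$ is conjugate to $H$ for all subgroups $H$. For a finite $p$-group, the group $\operatorname{Int}(G)$ of these automorphisms is the semidirect product of a $p$-group and a subgroup of $\mathbb F_p^*$ (Section 1.1). The order of the latter is the *intensity* $\operatorname{int}(G)$.

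Motivated by a problem in cohomology [St2], Stanojkovski [St1] determined all $p$-groups of intensity greater than $1$. Her proof, the only one we know of, takes thirteen chapters. We give a short proof of the whole classification, finite and profinite.

We keep her terminology. An automorphism is *concrete* if it has order $2$ and inverts $G/G_2$. For $p>3$, a *$p$-obelisk* is a non-abelian finite $p$-group with $|G:G_3|=p^3$ and $G^p=G_3$. It is *framed* if all its maximal subgroups have Frattini subgroup $G_3$.

**Example.** For $p>3$, take $R=\mathbb Z_p$, $\epsilon=p$, and an integer $t$ that is not a square modulo $p$. For $p=3$, take $R=\mathbb F_3[\epsilon]$ with $\epsilon^2=0$, and $t=-1$. Consider the quaternion algebra
$$R\oplus RX\oplus RY\oplus RXY,\qquad X^2=\epsilon,\quad Y^2=-t\epsilon,\quad YX=-XY .$$
Write $\mathfrak m$ for the ideal generated by $X$ and $Y$, and $P$ for the group of elements of norm $1$ in $1+\mathfrak m$. For $p=3$, this is the group $\mathrm{MC}(3)$ of [St1]. For $p>3$, it is the pro-$p$-group $\mathrm S(\Delta_p)$ of [St1], in whose notation $X=\mathrm j$ and $Y=\mathrm{ij}$.

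**Theorem A** (Stanojkovski). *A finite $p$-group $G$ of class $c$ has $\operatorname{int}(G)>1$ precisely when $p$ is odd and $G$ is in one of the following cases.*

1. *$c=1$.*
2. *$c=2$ and $G$ is extraspecial of exponent $p$.*
3. *$c=3$ and $|G:G_2|=p^2$.*
4. *$p=3$ and $G\cong \mathrm{MC}(3)$.*
5. *$p>3$, the group $G$ is a $p$-obelisk with a concrete automorphism, and*
   - *(a) $c=4$, or*
   - *(b) $w_5=1$ and $\Phi(\mathrm C_G(G_4))=G_3$, or*
   - *(c) $w_5=2$ and $G$ is framed.*

*The intensity is $p-1$ in the first two cases and $2$ in the others.*

For pro-$p$-groups, intensity is defined in the same way, using closed subgroups only.

**Theorem B** (Stanojkovski). *Up to topological isomorphism, the infinite pro-$p$-groups of intensity greater than $1$ are the abelian ones for $p>2$, of intensity $p-1$, and $\mathrm S(\Delta_p)$ for $p>3$, of intensity $2$.*

By a compactness argument, [St1, §13.6.3] deduces that, for $p>3$, the groups of Theorem A share with $\mathrm S(\Delta_p)$ a quotient that grows with the class. It closes by asking whether the kernel of this quotient has bounded order. Our proof gives the following explicit form, which appears to be new. For $c\geq6$ it bounds the order of the kernel by $p^2$.

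**Theorem C.** *If $G$ has class $c\ge6$ and $\operatorname{int}(G)>1$, then $G/G_c\cong P/P_c$, where $P=\mathrm S(\Delta_p)$. If $c$ is even, then $G\cong P/P_{c+1}$.*

The three theorems are proven in Chapter 6. Three things make the argument short.

- Every necessary condition comes from one elementary observation, Lemma 2. It replaces all the counts of subgroups and of their conjugacy classes in [St1].
- Sufficiency is reduced, by Lemma 3, to realizing one linear map as a commutator. Subgroups no longer have to be listed by type or decomposed into cyclic factors.
- One pair of relations identifies both $\mathrm{MC}(3)$ and $\mathrm S(\Delta_p)$. It replaces the theory of $\kappa$-groups in [St1, Ch. 9] and the appeal to the classification of $3$-dimensional $p$-adic analytic groups [GK].

Several ideas are borrowed. From [St1] we take the induction on the class, the use of eigenvalues, the construction behind Lemma 6, and the device of conjugating by a root of an element. Most of the test subgroups of Section 4.1 also occur in the counts there. Lemma 10 is due to Blackburn (see [Hu, III.17.9]) and is reproven here. The operator $\pi$ on the graded Lie ring is Lazard's [La]. Pink [Pi] studies closely related groups by other means. The word used in Chapter 5 comes from the standard presentation of the Whitehead link group (see [Ti, §5.4]), but no topology is needed.

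No result of [St1] is assumed. Besides elementary group theory, we use the following textbook facts; for the first three see [Hu, Ch. III].

- The automorphisms of $G$ that are trivial on $G/\Phi(G)$ form a $p$-group.
- Commutators make $\bigoplus_i L_i$ a graded Lie ring generated by $L_1$.
- (Hall–Petrescu) If $K=\langle g,h\rangle$, then $(gh)^p\equiv g^ph^p \bmod K_2^pK_p$.
- For odd $p$, a non-degenerate binary quadratic form over $\mathbb F_p$ takes every non-zero value.
- An inverse limit of non-empty finite sets is non-empty.

## 1. Three tools

This chapter sets up the eigenvalues of an intense automorphism and proves the lemmas on which both halves of the classification rest.

### 1.1 Multipliers

Suppose $G\ne1$. An intense automorphism preserves every normal subgroup and is intense on every quotient. On $G/\Phi(G)$ it fixes every line, so it acts as a scalar. This defines a homomorphism $\operatorname{Int}(G)\to\mathbb F_p^*$ whose kernel is a $p$-group. A generator of the image lifts to an element of the same order, which gives the semidirect decomposition.

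In particular, $2$-groups have intensity $1$. Non-trivial abelian $p$-groups have intensity $p-1$, because of the power maps. *From now on $p$ is odd.*

We say that $\alpha\in\operatorname{Aut}(G)$ has *multiplier* $\lambda\in\mathbb F_p^*$ if its order is prime to $p$ and it acts as $\lambda$ on $G/\Phi(G)$. It then has the same order as $\lambda$. A subgroup is *stable* if $\alpha$ preserves it.

Identify $\mathbb F_p^*$ with the roots of unity in $\mathbb Z_p$. Every stable abelian section of $G$ is the direct product of its eigenspaces $\{g:\alpha(g)=g^\mu\}$, for $\mu\in\mathbb F_p^*$. On $L_1$ only the eigenvalue $\lambda$ occurs, and hence $\alpha$ acts on $L_i$ as $\lambda^i$.

The concrete automorphisms are those with multiplier $-1$. For these we put $G^\pm=\{g\in G:\alpha(g)=g^{\pm1}\}$. The map $g\mapsto\alpha(g)^{(-1)^i}$ is an involution of each coset of $G_{i+1}$ in $G_i$. Such a coset has odd size, so it contains a fixed point. Thus *every element of $L_i$ lifts to $G^-$ if $i$ is odd, and to $G^+$ if $i$ is even.*

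**Lemma 1.** *If $L_1$ is elementary abelian and $G$ has an automorphism with multiplier $\lambda\neq1$, then $G_i^p\subseteq G_{i+2}$ for all $i$.*

*Proof.* All $L_i$ are elementary abelian. The commutator subgroup of $G_i/G_{i+2}$ is central of exponent dividing $p$, so $p$-th powering is an endomorphism of this group. It induces a linear map $L_i\to L_{i+1}$ commuting with the automorphism. As $\lambda^i\ne\lambda^{i+1}$, this map is zero. ∎

### 1.2 An obstruction

**Lemma 2.** *Suppose that $\alpha$ is intense of order prime to $p$. Let $T$ be a stable subgroup, and let $b,z\in T$ be eigenvectors with different eigenvalues. If $z$ is central in $G$ and $b$ is central in $\mathrm N_G(T)$, then $b$ or $z$ lies in $\Phi(T)$.*

*Proof.* Suppose not, and call the eigenvalues $\mu$ and $\nu$. Then $b$ and $z$ are independent modulo $\Phi(T)$, so some maximal subgroup $H$ of $T$ contains $bz$ but not $z$. Write $\alpha(H)=gHg^{-1}$. From $T=H\langle z\rangle$ we get $gTg^{-1}=\alpha(T)=T$, so $g$ commutes with $bz$. Hence $\alpha(H)$ contains both $bz$ and $\alpha(bz)=b^\mu z^\nu$. It therefore contains $z^{\nu-\mu}$, which forces $z\in H$. This is a contradiction. ∎

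The normalizers will be bounded as follows. Suppose that $a$ has depth $i$, that $a^p\in G_{i+2}$, and that $a\in T\subseteq\langle a\rangle G_{i+2}$. Then $T\cap G_{i+1}\subseteq G_{i+2}$, and so
$$[L_1(\mathrm N_G(T)),\bar a]=0\quad\text{in }L_{i+1}.\tag{1.1}$$
If $i=1$ and $G$ is non-abelian with $|G:G_2|=p^2$, this says that $\mathrm N_G(T)\subseteq\langle a\rangle G_2$.

### 1.3 Minimal counterexamples

Fix a concrete automorphism $\alpha$, and call $G$ *good* if every subgroup has a stable conjugate. If $G$ is good, then $\alpha$ is intense. All subgroups of $G_c$ are normal and stable, so the definition also applies to the quotients by them.

**Lemma 3.** *Suppose that $c\ge2$ and that $L_1$ is elementary abelian. Suppose that $G$ is not good, but that $G/N$ is good whenever $1\ne N\subseteq G_c$. Then there are a subgroup $H$ with $H\cap G_c=1$, an index $j<c$ with $c-j$ odd, and a non-zero linear map $\varphi:L_j(H)\to L_c$ with the following properties, where $T=HG_c$.*

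1. *If $h\in H$ and $h^p\in G_j$, then $\varphi$ kills the class of $h^p$.*
2. *There is no $g\in \mathrm N_G(T)\cap G_{c-j}$ such that $\varphi$ is a multiple of $[\bar g,\cdot\,]$.*
3. *If the bracket maps $L_{c-j}$ onto $\operatorname{Hom}(L_j,L_c)$, then $T$ is neither normal in $G$ nor contained in $G_j$.*

*Proof.* Take $H$ without a stable conjugate. Since the quotients are good, $H\cap G_c=1$, and after a conjugation $T=H\times G_c$ is stable. Let $f:T\to L_c$ be the projection with kernel $H$, and put
$$f^\pm=\tfrac12(f\pm\alpha f\alpha^{-1}).$$
The homomorphism $f^-$ vanishes on $G_c$. It is non-zero because $H$ is not stable. Let $j<c$ be the largest index with $f^-(T\cap G_j)\neq0$, and choose $H$ among its $\mathrm N_G(T)$-conjugates so that $j$ is least.

Now $f^-$ induces a non-zero map $\varphi$ on $L_j(T)=L_j(H)$. It satisfies (1) because $L_c$ has exponent $p$. From $-\varphi=\alpha\varphi\alpha^{-1}=(-1)^{c-j}\varphi$ we see that $c-j$ is odd.

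Suppose that $g$ violates (2). Replacing it by a power, we may assume $\varphi=[\bar g,\cdot\,]$. The projection belonging to $gHg^{-1}$ is $h\mapsto f(g^{-1}hg)$. For $h\in T\cap G_j$ we have
$$f(g^{-1}hg)=f(h)-[\bar g,\bar h]=f^+(h).$$
So the new projection commutes with $\alpha$ on $T\cap G_j$, against the minimality of $j$.

Finally, if $T$ is normal or lies in $G_j$, then all of $G_{c-j}$ normalizes $T$. As $\varphi$ extends to $L_j$, statement (3) follows from (2). ∎

## 2. Groups of small class

Here we settle classes $2$ and $3$. We also show that in higher class only concrete automorphisms of $2$-generated groups matter.

### 2.1 Class 2

**Proposition 4.** *A group of class $2$ and intensity greater than $1$ is extraspecial of exponent $p$. Conversely, such an extraspecial group has intensity $p-1$.*

*Proof.* Let $\alpha$ be intense with multiplier $\lambda\ne1$, and suppose first that $|G_2|=p$. If $\mathrm Z(G)\ne G_2$, then $\mathrm Z(G)$ contains a $\lambda$-eigenvector $b\ne1$, and $T=\langle b\rangle\times G_2$ contradicts Lemma 2. So $\mathrm Z(G)=G_2$. This subgroup contains $G^p$, as $[g^p,h]=[g,h]^p=1$. Thus $G$ is extraspecial, and it has exponent $p$ by Lemma 1.

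If $|G_2|>p$, pass to a quotient with $|G_2|=p^2$. The first case shows that $L_1$ is elementary abelian, so $G$ has exponent $p$ by Lemma 1. Write
$$[g,h]=z^{\omega(\bar g,\bar h)}z'^{\,\omega'(\bar g,\bar h)},$$
where $z,z'$ is a basis of $G_2$ and $\omega,\omega'$ are alternating forms on $L_1$. The form $\omega'$ is non-degenerate, because $G/\langle z\rangle$ is extraspecial.

Take $y\ne0$ in $L_1$, and define $x$ by $\omega'(x,\cdot)=\omega(y,\cdot)$. Then $\omega'(x,y)=\omega(y,y)=0$ and $\omega(y,x)=\omega'(x,x)=0$. So the preimage of $\langle x,y\rangle$ in $G$ is abelian, and $x,y$ lift to $\lambda$-eigenvectors $a,b$. The group $T=\langle a,b,z\rangle$ is stable and elementary abelian, and $T\cap G_2=\langle z\rangle$.

If $g$ normalizes $T$, then $\omega'(x,\bar g)=\omega'(y,\bar g)=0$. The first equality says that $\omega(y,\bar g)=0$. Hence $g$ commutes with $b$, contradicting Lemma 2.

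Conversely, an extraspecial group of exponent $p$ is isomorphic to $L_1\times L_2$ with the product
$$(x,v)(y,v')=(x+y,\;v+v'+\tfrac12[x,y]).$$
For $\lambda\in\mathbb F_p^*$, the automorphism $(x,v)\mapsto(\lambda x,\lambda^2v)$ preserves the subgroups containing $G_2$. Any other subgroup is the graph of a linear map $f$ from a subspace of $L_1$ to $L_2$, and is sent to the graph of $\lambda f$. Conjugation by $(y,0)$ adds $[y,\cdot\,]$ to $f$. By non-degeneracy, we can choose $y$ so that this gives $\lambda f$. ∎

### 2.2 Class 3

**Proposition 5.** *If $c\ge3$ and $\operatorname{int}(G)>1$, then $|G:G_2|=p^2$ and $\operatorname{int}(G)=2$. If $c=3$ and $|G:G_2|=p^2$, then $\operatorname{int}(G)=2$.*

When $G$ is non-abelian and $|G:G_2|=p^2$, the group $L_1$ is a plane over $\mathbb F_p$ and $L_2$ is a line. In this situation $u$ will always denote a generator of $L_2$, so that $L_3=[L_1,u]$.

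**Lemma 6.** *If $c=3$ and $|G:G_2|=p^2$, then $G$ has a concrete automorphism.*

*Proof.* Choose generators $a,b$ whose classes lie outside the proper subspace $\{x\in L_1:[x,u]=0\}$. The element $a^p\in G_2$ commutes with $a$, so it lies in $G_3$. The same holds for $b^p$.

Let $F$ be the free nilpotent group of class $3$ on $a,b$, modulo the relations that make $a^p$ and $b^p$ central. It maps onto $G$ and has an automorphism $\beta$ inverting $a$ and $b$. The central subgroup $N=\langle a^p,b^p\rangle F_3$ is inverted by $\beta$ and has index at most $p^3$. It maps into $G_3$, which has index $p^3$. Hence the kernel of $F\to G$ lies in $N$ and is preserved by $\beta$. So $\beta$ descends to $G$. ∎

**Lemma 7.** *If $c\le3$, if $|G:G_2|=p^2$, and if $\alpha$ is concrete, then $G$ is good.*

*Proof.* This is clear for $c=1$. Apply Lemma 3 to a counterexample of least order. Then $j=c-1$, and $L_1\to\operatorname{Hom}(L_j,L_c)$ is onto. If $c=2$, then $T\subseteq G_j$. If $c=3$, then $L_2(H)\ne0$, so $T$ contains $G_2$ and is normal. Both contradict Lemma 3(3). ∎

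*Proof of Proposition 5.* Let $c\ge3$ and let $\alpha$ be intense with multiplier $\lambda\ne1$. By Proposition 4, the group $G/G_3$ is extraspecial of exponent $p$. If $w_1>2$, then each $x\in L_1$ commutes with some $y,y'\in L_1$ such that $[y,y']$ spans $L_2$. The Jacobi identity gives $[x,L_2]=0$, whence $L_3=0$. Therefore $w_1=2$.

Pass to a quotient in which $G_3=\langle z\rangle$ has order $p$. Some $x\neq0$ in $L_1$ has $[x,u]=0$, and the preimage $M$ of $\langle x\rangle$ is abelian. Lift $x$ to a $\lambda$-eigenvector $a\in M$. If $\lambda^3\ne\lambda$, then $T=\langle a\rangle\times\langle z\rangle$ has $\mathrm N_G(T)\subseteq M$ by (1.1). This contradicts Lemma 2 with $b=a$. So $\lambda=-1$ and $\operatorname{int}(G)=2$.

The second assertion now follows from Lemmas 6 and 7. ∎

## 3. Powers in the Lie ring

This chapter expresses the conditions of Theorem A in terms of the plane $L_1$. *In Chapters 3, 4 and 5 we assume that $c\ge4$, that $|G:G_2|=p^2$, and that $\alpha$ is a concrete automorphism of $G$.* In particular, Lemma 1 applies.

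For $x,y\in L_1$, put
$$B(x,y)=[x,[y,u]],\qquad Q(x)=B(x,x).$$
The map $B$ is symmetric by the Jacobi identity, and its values span $L_4$. We call $Q$ *anisotropic* if it vanishes only at $0$. If $w_4=1$ and $Q$ is anisotropic, then $w_3=2$ and the pairing $L_1\times L_3\to L_4$ is perfect.

### 3.1 Cubes

**Lemma 8.** *For $p=3$, cubing induces a linear map $\pi:L_2\to L_4$. If $a$ lifts $x\in L_1$ and $[y,x]=u$, then*
$$[y,\overline{a^3}]=\pi u+Q(x).$$

*Proof.* As $L_2$ is cyclic, $G_2/G_5$ is abelian. So $\pi$ exists by Lemma 1. Lift $y$ to $b$ and put $v=[b,a]$. Then
$$[b,a^3]=(va)^3a^{-3}=v\cdot ava^{-1}\cdot a^2va^{-2}.$$
Write $G_2/G_5$ additively, and write conjugation by $a$ as $1+D$. The product above becomes $3v+3Dv+D^2v$, and $3Dv=0$ by Lemma 1. ∎

### 3.2 Obelisks

In this section $p>3$.

**Lemma 9.** *If $g\in G$ and $h\in G_j$, then*
$$(gh)^p\equiv(hg)^p\equiv g^ph^p \bmod G_{j+3}.\tag{3.1}$$
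*The $p$-th power map induces linear maps $\pi:L_i\to L_{i+2}$, and $[v,\pi v']=\pi[v,v']$ for all homogeneous $v,v'$.*

*Proof.* For $K=\langle g,h\rangle$ we have $K_2^pK_p\subseteq G_{j+1}^pG_{j+p-1}\subseteq G_{j+3}$. Moreover, $h^p$ is central modulo $G_{j+3}$. So the Hall–Petrescu formula gives (3.1), which shows that $\pi$ is well defined and linear. For $g\in G_i$ and $h\in G_j$, it also gives
$$[h,g^p]=([h,g]g)^pg^{-p}\equiv[h,g]^p\bmod G_{i+j+3}.\qquad∎$$

**Lemma 10.** *The group $G$ is a $p$-obelisk if and only if $\pi L_1=L_3$. In that case:*

1. *$\pi L_i=L_{i+2}$ for all $i$, and every element of $G_{i+2}$ is the $p$-th power of an element of $G_i$;*
2. *$w_i=2$ for odd $i<c$, and $w_i=1$ for even $i\le c$.*

*Proof.* If $G^p=G_3$, then $\pi L_1=L_3$. Assume the latter. By induction,
$$\pi L_{i+1}=[L_1,\pi L_i]=[L_1,L_{i+2}]=L_{i+3}.$$
Let $a\in G_{i+2}$, and suppose that $g\in G_i$ satisfies $g^p\equiv a\bmod G_{j+2}$ for some $j\ge i$. Choose $h\in G_j$ with $h^p\equiv g^{-p}a\bmod G_{j+3}$. Then $(gh)^p\equiv a\bmod G_{j+3}$ by (3.1). Starting from $g=1$, we arrive at a root of $a$. This proves (1), and in particular $G^p=G_3$.

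If $2k+2\le c$, then $L_{2k+2}=\pi^kL_2$ is a line. The formula $[\pi^kx,y]=\pi^k[x,y]$ then shows that $\pi^k$ is injective on $L_1$. This proves (2). ∎

In a $p$-obelisk, both $\pi$ and $[\,\cdot\,,u]$ are isomorphisms $L_1\to L_3$. Define $\theta\in\mathrm{GL}(L_1)$ by $[x,u]=\pi\theta x$. For $x,y\in L_1$ we then have
$$[\pi^ix,\pi^ky]=\pi^{i+k}[x,y],\qquad[\pi^ix,\pi^ku]=\pi^{i+k+1}\theta x.\tag{3.2}$$

**Lemma 11.** *A $p$-obelisk is framed if and only if $\theta$ has no eigenvector in $L_1$. It satisfies one of (a), (b), (c) of Theorem A if and only if*
$$\pi^2x\ \text{ spans }L_5\ \text{ for every eigenvector }x\in L_1\text{ of }\theta.\tag{$*$}$$

*Proof.* Let $M$ be the maximal subgroup with $L_1(M)=\langle x\rangle$. Then $G_4=G_2^p\subseteq\Phi(M)\subseteq G_3$, and $\Phi(M)/G_4$ is spanned by $\pi x$ and $[x,u]=\pi\theta x$. So $\Phi(M)=G_3$ exactly when $x$ is not an eigenvector.

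If $w_5=0$, then $(*)$ always holds. If $w_5=2$, it says that there is no eigenvector. If $w_5=1$, it says that the line $W=\ker(\pi^2:L_1\to L_5)$ is not $\theta$-invariant, or equivalently that $\theta^{-1}W$ is not. In this last case $c=5$ by Lemma 10. By (3.2), the maximal subgroup belonging to $\theta^{-1}W$ is then $\mathrm C_G(G_4)$. ∎

### 3.3 The quaternion examples

We equip $P$ with the involution $\alpha$ induced by $X\mapsto -X$ and $Y\mapsto-Y$.

**Lemma 12.** *The quotient $P/P_2$ has order $p^2$ and is inverted by $\alpha$.*

1. *If $p=3$, then $|P_4|=3$, $\pi u=0$, and $Q$ is anisotropic.*
2. *If $p>3$ and $c\ge4$, then $P/P_{c+1}$ is a framed $p$-obelisk of class $c$.*

*Proof.* The elements of $P$ are the $\sqrt{1+\xi^2}+\xi$ with $\xi\in RX+RY+RXY$, the root being taken in $1+\epsilon R$. Filter $P$ by the subgroups $P\cap(1+\mathfrak m^n)$. The map $g\mapsto g-1$ identifies the $n$-th quotient with a subspace of $\mathfrak m^n/\mathfrak m^{n+1}$. This subspace is spanned by $\epsilon^kX,\epsilon^kY$ if $n=2k+1$, and by $\epsilon^kXY$ if $n=2k+2$. Group commutators become ring commutators, and
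$$[X,Y]=2XY,\qquad[X,XY]=2\epsilon Y,\qquad[Y,XY]=2t\epsilon X.$$
So the graded Lie ring is generated in degree $1$, and the filtration is the lower central series. This gives the first assertion and the widths. Take $u=XY$.

If $p=3$, then $Q(mX+nY)=4(m^2-tn^2)\epsilon XY$ is anisotropic. For $g\in P_2$ we have $g^3-1=(g-1)^3\in\mathfrak m^6=0$, so $\pi u=0$.

If $p>3$ and $g\in P_n$, then $g^p\equiv1+p(g-1)\bmod\mathfrak m^{n+3}$. Thus $\pi$ is multiplication by $\epsilon$, so $\pi L_1=L_3$ and $\theta^2=4t$. As $t$ is not a square, $\theta$ has no eigenvector. Lemmas 10 and 11 give (2). ∎

## 4. A criterion for class at least 4

Under the assumptions of Chapter 3, we prove the following.

**Proposition 13.** *The automorphism $\alpha$ is intense exactly in these two cases.*

- *(I) $p=3$, $|G_4|=3$, $\pi u=0$, and $Q$ is anisotropic.*
- *(II) $p>3$ and $G$ is a $p$-obelisk satisfying $(*)$.*

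### 4.1 Necessity

In this section $\alpha$ is intense.

**Lemma 14.** *Suppose that $|G_4|=p$. Then $w_3=2$. If $a\in G^-$ lifts $x\in L_1\setminus\{0\}$, then $x^\perp=\{v\in L_3:[x,v]=0\}$ is a line, spanned by $\overline{a^p}$. In particular, $B$ and the pairing $L_1\times L_3\to L_4$ are non-degenerate.*

*Proof.* Let $z\in G^+$ generate $G_4$. Suppose that $[x,u]=0$. By the symmetry of $B$, the element $a$ centralizes $G_3$. So $g\mapsto[a,g]$ is a homomorphism $L_2\to L_4$. Since $\alpha$ is trivial on both groups,
$$[a,g]=\alpha([a,g])=[a^{-1},g]=[a,g]^{-1}\qquad(g\in G_2).$$
Thus $a$ is central in $\langle a\rangle G_2$. By (1.1), the group $T=\langle a\rangle\times\langle z\rangle$ contradicts Lemma 2 with $b=a$. Hence $[\,\cdot\,,u]$ is injective on $L_1$, and $w_3=2$.

It follows that $x^\perp\ne0$. Lift any non-zero element of $x^\perp$ to $b\in G^-$. The group $T=\langle a,b,z\rangle$ is abelian, and its normalizer lies in $\langle a\rangle G_2$, which centralizes $b$. The subgroup $\Phi(T)=\langle a^p\rangle$ lies in $G^-$, so it does not contain $z$. Lemma 2 gives $b\in\langle a^p\rangle$. ∎

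Lemma 14 applies to the quotient of $G/G_5$ by any hyperplane of $L_4$. In particular, $w_3=2$ in $G$ itself.

**The case $p=3$.** Consider such a quotient, and take $x,y,a$ as in Lemma 8, with $a\in G^-$. The vector $\overline{a^3}$ is non-zero and orthogonal to $x$, so it is not orthogonal to $y$. Therefore
$$Q(x)\ne-\pi u\quad\text{for all }x\ne0.$$
But $Q$ is non-degenerate, so it takes every non-zero value. Hence $\pi u=0$ and $Q$ is anisotropic in the quotient. If $w_4>1$, we could have chosen the hyperplane to contain $Q(x)$ for some $x\neq0$. So $w_4=1$, and both conclusions hold in $G$.

It remains to exclude $c\ge5$, and for this we may assume $c=5$. Take $a,b\in G^+$ of depths $2$ and $4$, and $z\in G^-$ of depth $5$. These elements commute. Since $\pi u=0$, we have $a^3\in G_5\cap G^+=1$, so $T=\langle a,b,z\rangle$ is elementary abelian. As $[\,\cdot\,,u]$ is injective on $L_1$, formula (1.1) gives $\mathrm N_G(T)\subseteq G_2$. This group centralizes $b$, contradicting Lemma 2. So (I) holds.

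**The case $p>3$.** By Lemma 14, the map $\pi:L_1\to L_3$ is bijective, so $G$ is a $p$-obelisk. Suppose that an eigenvector $x$ violates $(*)$. Passing to a quotient, we may assume that $c=5$ and $\pi^2x=0$.

Lift $x$ to $a\in G^-$ and $\pi u$ to $b\in G^+$, and take $z\in G^-$ of depth $5$. As $[x,\pi u]=\pi^2\theta x=0$, the group $T=\langle a,b,z\rangle$ is abelian. Its normalizer lies in $\langle a\rangle G_2$, which centralizes $b$. The element $a^p$ has depth $3$ and order $p$, so $\Phi(T)=\langle a^p\rangle$ contains neither $b$ nor $z$. This contradicts Lemma 2. So (II) holds.

### 4.2 Sufficiency

We show that $G$ is good if it satisfies (I) or (II). A quotient of $G$ by a subgroup of $G_c$ either satisfies the same condition or is covered by Lemma 7. So a counterexample of least order provides $H$, $T$, $j$ and $\varphi$ as in Lemma 3.

The map $L_{c-j}\to\operatorname{Hom}(L_j,L_c)$ is onto. In case (I) this holds because $L_1\times L_3\to L_4$ is perfect. In case (II) it follows from (3.2) and Lemma 10. By Lemma 3(3), the group $T$ is not normal and $H\not\subseteq G_j$. Let $a\in H$ have the least possible depth $l$, so that $l<j$.

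**Case (I).** Here $j=3$. Suppose first that $l=1$. Then $[\bar a,L_3(H)]\subseteq L_4(H)=0$, so $L_3(H)$ is at most a line. It contains $\overline{a^3}$, which is non-zero by Lemma 8. Lemma 3(1) then gives $\varphi=0$, a contradiction.

So $l=2$. As $T\ne G_2$, the space $L_3(H)$ is a line, spanned by some $[x,u]$. Any lift $g$ of $x$ normalizes $T$, because $G_4\subseteq T\subseteq G_2$ and $[x,u]\in L_3(T)$. Since $[x,[x,u]]=Q(x)\ne0$, the map $\varphi$ is a multiple of $[\bar g,\cdot\,]$. This contradicts Lemma 3(2).

**Case (II).** We have $\pi L_i(H)\subseteq L_{i+2}(H)$ for all $i$. Suppose that $L_i(H)=L_i$ for some $i<j$, and apply $\pi$ repeatedly. If $i$ has the parity of $c$, we get $L_c(H)=L_c$. If $i$ has the parity of $j$, we get $\varphi=0$ by Lemma 3(1). Both are false.

So, for $i<j$, the space $L_i(H)$ is zero when $i$ is even and at most a line when $i$ is odd. In particular $l$ is odd, and $\bar a=\pi^{(l-1)/2}x$ for some $x\ne0$ in $L_1$. Each of these lines is spanned by the class of a power of $a$. Hence
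$$T=\langle a\rangle\,(T\cap G_j).$$

By Lemma 10, some power or root $g\in G_{c-j}$ of $a$ has $\bar g=\pi^{(c-j-1)/2}x$. It commutes with $a$, and $[g,G_j]\subseteq G_c$. Therefore $g$ normalizes $T$. We show that $\varphi$ is a multiple of $[\bar g,\cdot\,]$, contradicting Lemma 3(2).

If $c$ is even, then $L_j$ is a plane and $L_c$ is a line. By (3.2), the kernel of $[\bar g,\cdot\,]$ on $L_j$ is spanned by $\pi^{(j-1)/2}x$. This is the class of a power of $a^p$, so $\varphi$ kills it, and the claim follows.

If $c$ is odd, then $\pi^{(c-1)/2}x\in L_c(H)=0$. So $\pi^2x$ does not span $L_5$, and by $(*)$ the vectors $x$ and $\theta x$ form a basis of $L_1$. Hence $L_c$ is spanned by
$$\pi^{(c-1)/2}\theta x=[\bar g,\pi^{j/2-1}u].$$
As $L_j$ is a line, the claim follows again. This proves Proposition 13. ∎

## 5. Uniqueness

We keep the assumptions of Chapter 3 and prove the following.

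**Proposition 15.** *Suppose that $G$ satisfies (I), or that $p>3$ and $G$ is a framed $p$-obelisk of even class. Then $G\cong P/P_{c+1}$.*

The plan is to find generators satisfying two relations that do not depend on $G$. For $a,b\in G^-$ with classes $x,y\in L_1$, define
$$\ell(a,b)=[[b,a],b^{-1}],\qquad r=\ell(a,b)\,a^{-p},\qquad s=\ell(b,a)\,b^{tp}.$$
The class of $\ell(a,b)$ in $L_3$ is $[y,[y,x]]$.

**Lemma 16.** *Suppose that $r,s\in G_n$.*

1. *If $n$ is even, then $r,s\in G_{n+1}$.*
2. *In $L_{n+1}$ we have $[x,\bar r]+[y,\bar s]=0$.*

*Proof.* Expanding the words gives
$$\ell(a,b)\,a=bab^{-1}a^{-1}b^{-1}ab,$$
$$[a^{-1},\ell(a,b)]=[a^{-1},b]\,[a^{-1},b^{-1}]\,[a,b^{-1}]\,[a,b].$$
The first word is a palindrome, so it lies in $G^-$. Thus each of $r$ and $s$ is a product of two elements of $G^-$, and $\alpha$ sends it to a conjugate of its inverse. For even $n$, the action of $\alpha$ on $L_n$ is trivial, and (1) follows.

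Exchanging $a$ and $b$ in the second word and then inverting it permutes its four factors cyclically. So $[a^{-1},r]=[a^{-1},\ell(a,b)]$ is conjugate to the inverse of $[b^{-1},s]=[b^{-1},\ell(b,a)]$. This gives (2). ∎

**Lemma 17.** *A group as in Proposition 15 has generators $a,b\in G^-$ with $r=s=1$. For $p=3$, they can be chosen so that also $B(x,y)=0$ and $Q(x)=Q(y)$.*

*Proof.* **The case $p=3$.** Lift a $B$-orthogonal basis $x,y$ of $L_1$ to $a,b\in G^-$, and take $u=[y,x]$. The three values $Q(x)$, $Q(y)$ and $Q(x)+Q(y)=Q(x+y)$ are non-zero, so $Q(x)=Q(y)$.

By Lemma 8, the vectors $\overline{a^3}$ and $[y,u]$ have the same bracket with $y$. Both have zero bracket with $x$. They are therefore equal, which means that $r\in G_4$. Exchanging $a$ and $b$ gives $s\in G_4$, because $t=-1$. By Lemma 16(1), we have $r=s=1$.

**The case $p>3$.** The form $B(x,y)=\pi[x,\theta y]$ is symmetric, so $\theta$ has trace $0$. Thus $\theta^2$ is a scalar. It is a non-square, because $\theta$ has no eigenvector. After rescaling $u$, we have $\theta^2=t$.

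The quadratic form $y\mapsto[y,\theta y]$ is anisotropic, so $[y,\theta y]=u$ for some $y$. With $x=\theta y$ we get
$$[y,[y,x]]=\pi x,\qquad[x,[x,y]]=-t\pi y.\tag{5.1}$$
So any lifts $a,b\in G^-$ of $x,y$ have $r,s\in G_4$, and then $r,s\in G_5$ by Lemma 16(1).

Suppose now that $r,s\in G_n$, where $n=2k+3<c$ and $k\ge1$. Write
$$\bar r=\pi^{k+1}(r_1x+r_2y),\qquad \bar s=\pi^{k+1}(s_1x+s_2y).$$
Since $L_{n+1}\ne0$, Lemma 16(2) says that $r_2=s_1$.

Given $x',y'\in L_1$, lift $\frac12\pi^kx'$ and $\frac12\pi^ky'$ to $g,h\in G^-$. Replace $a,b$ by $gag,hbh$, which again lie in $G^-$ and lift $x,y$. By (3.1) and the usual expansion of commutators of products, $r$ and $s$ stay in $G_n$. Their classes change, respectively, by $\pi^k$ applied to
$$[y',[y,x]]+[y,[y',x]]+[y,[y,x']]-\pi x',$$
$$[x',[x,y]]+[x,[x',y]]+[x,[x,y']]+t\pi y'.$$
These expressions are linear in $(x',y')$. By (5.1), three choices have the following effects.

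| $(x',y')$ | change of $(\bar r,\bar s)$ |
|---|---|
| $(0,y)$ | $\pi^{k+1}(2x,\,0)$ |
| $(x,0)$ | $\pi^{k+1}(0,\,-2ty)$ |
| $(y,0)$ | $\pi^{k+1}(-y,\,-x)$ |

As $r_2=s_1$, some linear combination of these choices makes $\bar r=\bar s=0$. Then $r,s\in G_{n+2}$ by Lemma 16(1). The class being even, repeating this step ends with $r,s\in G_{c+1}=1$. ∎

*Proof of Proposition 15.* By Lemma 12, we may apply Lemma 17 to both $G$ and $G'=P/P_{c+1}$. We obtain generators $a,b$ and $a',b'$. Let $E\subseteq G\times G'$ be generated by $(a,a')$ and $(b,b')$.

The group $E$ has class $c$, it has an automorphism inverting its two generators, and these satisfy $r=s=1$. In particular $|E:E_2|=p^2$, so Chapter 3 applies to $E$.

If $p>3$, the relations show that $\pi L_1=L_3$ in $E$. By Lemma 10, the widths of $E$ are $2,1,\dots,2,1$. If $p=3$, the equalities $B(x,y)=0$ and $Q(x)=Q(y)$ are relations between commutators of weight $4$ in the generators. They hold in both factors, hence in $E$, and so $|E_4|\le3$.

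In either case $|E|\le p^{3c/2}=|G|=|G'|$. The projections of $E$ to $G$ and $G'$ are onto, so both are isomorphisms. ∎

## 6. Proofs of the three theorems

### 6.1 Finite groups

*Proof of Theorem A.* Section 1.1 covers $p=2$ and $c\le1$. Propositions 4 and 5 cover $c=2$ and $c=3$.

Let $c\ge4$. By Proposition 5, the intensity is at most $2$. It equals $2$ exactly when $|G:G_2|=p^2$ and some concrete automorphism is intense, and Proposition 13 says when this happens. For $p>3$, Lemma 11 turns (II) into case 5. For $p=3$, a group satisfying (I) is isomorphic to $\mathrm{MC}(3)$ by Proposition 15, and $\mathrm{MC}(3)$ satisfies (I) by Lemma 12. ∎

*Proof of Theorem C.* By Theorem A and Lemma 10, we have $p>3$ and $w_5=2$, and $G$ is a framed $p$-obelisk with a concrete automorphism. Apply Proposition 15 to $G$ if $c$ is even, and to $G/G_c$ if $c$ is odd. ∎

### 6.2 Infinite groups

*Proof of Theorem B.* Let $G$ be an infinite pro-$p$-group, and consider the automorphisms that send each closed subgroup to a conjugate. They are intense on all finite continuous quotients, and they act on $G/\Phi(G)$ as scalars. Those with scalar $1$ induce a $p$-group on each finite quotient. So $\operatorname{int}(G)$ is the number of scalars that occur, and it divides the intensity of every non-trivial finite quotient. If $G$ is abelian, the power maps show that it equals $p-1$.

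Let $p>3$. By Lemmas 11 and 12 and Proposition 13, the involution $\alpha$ of $P$ is intense on every $P/P_n$. Given a closed subgroup $H$, consider the elements of $P/P_n$ that conjugate the image of $H$ to that of $\alpha(H)$. They form an inverse system of non-empty finite sets, and a point of its limit conjugates $H$ to $\alpha(H)$. Since $\operatorname{int}(P/P_5)=2$, we get $\operatorname{int}(P)=2$.

Finally, suppose that $G$ is non-abelian and $\operatorname{int}(G)>1$. Fix an open normal subgroup $N$ with $G/N$ non-abelian. Let $K$ run over the quotients of $G$ by open normal subgroups properly contained in $N$.

Each $K$ has a non-abelian proper quotient, so it is neither abelian nor extraspecial. By Theorem A, we have $|K:K_2|=p^2$, and hence $|K|$ is bounded in terms of $p$ and the class of $K$. As $G$ is infinite, these classes are unbounded, and so $p>3$.

For each $n$, Theorem C gives $K/K_n\cong P/P_n$ for all sufficiently large $K$. Therefore $G/G_n\cong P/P_n$. The isomorphisms $G/G_n\to P/P_n$ form an inverse system of non-empty finite sets. A point of its limit is a topological isomorphism $G\to P$. ∎
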